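# Continuous Liftings for $\Pi^0_4$ Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the Proper Forcing Axiom that, if $I$ is a $\Pi^0_4$ ideal on $\omega$, then every homomorphism $\mathcal P(\omega)\to\mathcal P(\omega)/I$ has a continuous lifting on a non-meager ideal. Hence every isomorphism between $\mathcal P(\omega)/I$ and a quotient by an analytic ideal has a continuous lifting. This covers all $F_{\sigma\delta}$ ideals, and it answers Farah's question whether forcing axioms yield a lifting theorem beyond the ideals that are countably determined by closed approximations.

## 1. Introduction

The power set $\mathcal P(\omega)$ will be regarded both as a Boolean algebra and as a compact group under symmetric difference $\triangle$. Ideals contain all finite sets, and $\mathcal P(\omega)$ itself counts as an ideal. Borel classes are boldface. Thus a set is $\Pi^0_4$ if its complement is a countable union of $F_{\sigma\delta}$ sets, and every $F_{\sigma\delta}$ set is $\Pi^0_4$.

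We write $u=_Iv$ for $u\triangle v\in I$. If $\Phi:\mathcal P(\omega)\to\mathcal P(\omega)/I$ is a Boolean homomorphism, a function $\Theta$ *lifts* $\Phi$ on a family $S$ if $\Theta(u)\in\Phi(u)$ for all $u\in S$. No algebraic properties are required of $\Theta$.

The quantifier $\forall^*$ means "for comeager many." We use freely the Kuratowski–Ulam theorem, the fact that $\forall^*$ preserves each class $\Pi^0_\xi$, and the fact that a comeager subgroup of $\mathcal P(\omega)$ is the whole group; see [7].

Shelah and Steprāns [11] showed that the Proper Forcing Axiom (PFA) makes all automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ trivial, and Veličković [14] obtained this from OCA and MA. Farah conjectured that, under PFA, every isomorphism between quotients by Borel ideals has a continuous lifting; this is (RC1) in [6]. Farah and Shelah [6] proved the conclusion consistent, in a model where PFA fails.

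The theorems proved from forcing axioms [2, 3, 4] concern ideals *countably determined by closed approximations*, that is, ideals of the form
$$\bigcap_n\{u\mid(\exists m)\ u\setminus m\in K_n\}$$
with each $K_n$ compact and downward-closed. The strongest, [4, Theorem 1.4], assumes OCA and MA($\sigma$-linked), and requires that the same ideal result when $K_n$ is replaced by the family of unions of 80 of its members. It concludes that every homomorphism into the quotient has a continuous lifting on a non-meager ideal. In the introduction to [4], Farah asks whether any forcing axiom gives this conclusion for ideals that are not countably determined, or not even $F_{\sigma\delta}$; see also [5, §7.2]. Kwela [8] reports that the countably determined ideals are still the limit of the known results.

Our aim is to prove this conclusion, under PFA, for **all $\Pi^0_4$ ideals**. In place of closed approximations we use Baire category. The starting point is the characterization of non-meager monotone sets by groupwise density in Blass [1], and the construction behind it, in which one finite block is made to work for all possible initial segments.

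Section 2 extracts what we need from [1]. Section 3 proves a dichotomy for $F_{\sigma\delta}$ sets, in which ideals play no part. In Section 4, we apply it to show that the sets on which a homomorphism has a continuous lifting form a groupwise dense ideal. In Section 5, we apply it again to combine these liftings into one. This division into a local and a global step follows [2, 4]. Section 6 discusses the scope of the result. The conjecture for arbitrary Borel ideals is not settled here.

## 2. Non-Meager Ideals

A family closed under almost-subsets is *groupwise dense* if, for each partition of $\omega$ into finite intervals, it contains a union of infinitely many of the intervals. We use two facts, which are Theorem 1 of [1] and the main step of its proof. For ideals they go back to Talagrand [12].

(A) A family closed under almost-subsets is non-meager if and only if it is groupwise dense.

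(B) If $G\subseteq\mathcal P(\omega)$ is comeager, there are a partition of $\omega$ into finite intervals $E_n$ and sets $t_n\subseteq E_n$ such that $u\in G$ whenever $u\cap E_n=t_n$ for infinitely many $n$.

For $S\subseteq\mathcal P(\omega)$, put $-S=\{\omega\setminus a\mid a\in S\}$. Call $S$ *balanced* if no Borel set includes $S$ and is disjoint from $-S$.

A non-meager ideal $J$ is closed under finite changes, so it is non-meager in every nonempty open set. A set with the Baire property that includes all but meagerly many members of $J$ is therefore comeager. The same holds for $-J$. In particular, *every non-meager ideal is balanced*.

The next lemma is a form of the standard stabilization argument; compare [2, 4].

**Lemma 1.** *Let $I$ be a Borel ideal, $\Phi:\mathcal P(\omega)\to\mathcal P(\omega)/I$ a homomorphism, $J$ a non-meager ideal, and $W$ a nonempty Polish space. Suppose $f:\mathcal P(\omega)\times W\to\mathcal P(\omega)$ is Borel and, for all $u\in J$ outside a meager set, $(\forall^*g)\ f(u,g)\in\Phi(u)$. Then a continuous function on $\mathcal P(\omega)$ lifts $\Phi$ on $J$.*

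*Proof.* The Borel set
$$\{u\mid(\forall^*g)(\forall^*g')\ f(u,g)=_If(u,g')\}$$
includes $J$ up to a meager set, so it is comeager. Hence there is $g_0$ such that $(\forall^*u)(\forall^*g')\ f(u,g_0)=_If(u,g')$. Put $F(u)=f(u,g_0)$. There is then a comeager $G$ such that $F\restriction G$ is continuous and $F$ lifts $\Phi$ on $J\cap G$.

Take $E_n$ and $t_n$ as in (B). By (A), we may pass to a subsequence with $\bigcup_nE_n\in J$. Let $d=\bigcup_nE_{2n}$, $t=\bigcup_nt_{2n}$, and $t'=\bigcup_nt_{2n+1}$, and define
$$\Theta(u)=F((u\cap d)\cup t')\mathbin\triangle F(t')\mathbin\triangle F((u\setminus d)\cup t)\mathbin\triangle F(t).$$
All four arguments of $F$ lie in $G$, so $\Theta$ is continuous. If $u\in J$, they also lie in $J$, and so $\Theta(u)\in\Phi(u\cap d)\mathbin\triangle\Phi(u\setminus d)=\Phi(u)$. ∎

## 3. Obstructions

In this section, $Z$ and $\Omega$ are nonempty Polish spaces, $X\subseteq Z$, and $\mathcal Y$ is a family of $F_{\sigma\delta}$ subsets of $Z\times\Omega$. Each $Y\in\mathcal Y$ comes with a presentation $Y=\bigcap_kY(k)$ by $F_\sigma$ sets. We write $Y_z$ for $\{w\mid(z,w)\in Y\}$. In forcing extensions, Borel sets are reinterpreted from their codes.

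An *obstruction* for $(X,\mathcal Y)$ consists of

- a point $w\in\Omega$,
- a continuous increasing sequence of countable sets $K_\delta$ $(\delta<\omega_1)$,
- *labels* $\lambda_\delta\in K_\delta$ and sets $Y_\delta\in\mathcal Y$ $(\delta<\omega_1)$, and
- points $x_{\lambda,\alpha}\in X$, for each label $\lambda$ and each $\alpha<\omega_1$,

subject to the following requirement, which is modeled on Luzin's construction of an inseparable almost disjoint family.

$(*)$ Given $\lambda$, $\alpha$, and $k$, for all but finitely many $\delta<\alpha$ with $\lambda_\delta=\lambda$ there is a closed set $A$, coded in $K_\delta$, with $x_{\lambda,\alpha}\in A$ and $A\times\{w\}\subseteq Y_\delta(k)$.

**Lemma 2.** *Assume $\mathfrak b>\aleph_1$. Every analytic set containing all the points $x_{\lambda,\alpha}$ of an obstruction contains a point $z$ with $(z,w)\in Y_\delta$ for some $\delta$.*

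*Proof.* By pressing down, $\lambda_\delta$ has a constant value $\lambda$ on a stationary set $T$ of limit ordinals. Write $x_\alpha$ for $x_{\lambda,\alpha}$. The analytic set is a continuous image of $\omega^\omega$, and any $\aleph_1$ points of $\omega^\omega$ lie in a $\sigma$-compact set. So it has a compact subset $C$ such that $S=\{\alpha\mid x_\alpha\in C\}$ is uncountable. Call a set *heavy* if it contains $x_\alpha$ for uncountably many $\alpha\in S$.

We claim that some $\delta\in T$ has the following property. Whenever finitely many closed sets coded in $K_\delta$ have a heavy intersection $B$, and $k\in\omega$, there is a closed $A$ coded in $K_\delta$ such that $A\cap B$ is heavy and $A\times\{w\}\subseteq Y_\delta(k)$.

If not, then by pressing down the same $B$ and $k$ are a counterexample for infinitely many ordinals $\delta_0<\delta_1<\cdots$ in $T$. Uncountably many $\alpha\in S$ lie above all $\delta_j$ and have $x_\alpha\in B$. For each of them, $(*)$ gives $j$ and $A$ coded in $K_{\delta_j}$ with $x_\alpha\in A$ and $A\times\{w\}\subseteq Y_{\delta_j}(k)$. One pair $(j,A)$ serves uncountably many $\alpha$, a contradiction.

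With $\delta$ as claimed, choose closed sets $A_k$ successively so that $A_k\times\{w\}\subseteq Y_\delta(k)$ and $A_0\cap\dots\cap A_k$ is heavy. By compactness there is $z\in C\cap\bigcap_kA_k$. ∎

Recall that PFA implies $\mathfrak b>\aleph_1$. Our other use of PFA is the following standard one.

**Lemma 3.** *Assume PFA. Let $\Gamma$ be a set of reals, $\rho$ a real, and $\varphi$ a $\Sigma_1$ formula. If a proper forcing forces that $\varphi(S,\rho,\omega_1)$ holds for some $S\subseteq\check\Gamma$ of size at most $\aleph_1$, then there is such an $S$ in $V$.*

*Proof.* In the extension, $\varphi$ holds in a transitive set of size $\aleph_1$ containing $S$, $\rho$, and $\omega_1$. Fix a name for an enumeration of this set by $\omega_1$. Take a filter meeting the $\aleph_1$ dense sets that decide

- its elementary diagram, with witnesses for existential statements,
- the rank of each element,
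- the indices of $S$, $\rho$, and the ordinals $\le\omega_1$, and
- the value of each element that belongs to $S\cup\omega_1$.

The filter determines a well-founded extensional structure. Its transitive collapse satisfies $\varphi$ of a subset of $\Gamma$ and the true $\rho$ and $\omega_1$, and $\varphi$ is upward absolute. ∎

Since $\Pi^1_1$ assertions are witnessed by rank functions, "there is an obstruction whose points and sets are coded in $S$" is $\Sigma_1$ in $S$, $\omega_1$, and codes for the spaces. So Lemma 3 applies to it.

**Theorem 1.** *Let $\pi:Z\to\mathcal P(\omega)$ be continuous, with $\pi[X]$ balanced. Then at least one of the following holds.*

(a) *There are continuous $z_0,z_1:\omega^\omega\to Z$ such that $\pi z_1(g)=\omega\setminus\pi z_0(g)$ for all $g$ and, for every $Y\in\mathcal Y$ and $j<2$,*
$$(\forall^*g)\quad Y_{z_j(g)}\text{ is not comeager in }\Omega.$$

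(b) *Some proper forcing adds an obstruction for $(X,\mathcal Y)$.*

*Proof.* Fix complete metrics and countable bases of nonempty open sets for $Z$ and $\Omega$. Let $\mathbb P$ be the set of countably complete proper filters of Borel subsets of $Z$ that contain all Borel supersets of $X$. Every member of such a filter meets $X$. A Borel set is *$\mathcal F$-positive* if its complement is not in $\mathcal F$. In that case it belongs to an extension of $\mathcal F$ in $\mathbb P$.

Let $H=H_\mu$ for a large regular $\mu$. Call $K$ *suitable* if it is a countable elementary submodel of $H$ containing $X$, $\mathbb P$, $\pi$, the metrics, and the bases. For such $K$, let $G_K$ be the Polish space of sequences
$$g=(\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots)$$
from the countable discrete set $\mathbb P\cap K$. A finite sequence $\sigma$ determines the basic open set $[\sigma]$.

For a dense $G_\delta$ set of $g$, the union $\bigcup_n\mathcal F_n$ contains closed sets of arbitrarily small diameter. For those $g$, let $z(g)$ be the unique point common to all closed sets in this union. The function $z$ is continuous on its domain.

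**Case 1.** There is a suitable $K$ such that, for every $Y\in\mathcal Y$, the set $\{g\in G_K\mid Y_{z(g)}\text{ is comeager}\}$ is meager.

Call $(\mathcal F,\mathcal F')\in\mathbb P^2$ *matched* if, for all Borel $B\subseteq\mathcal P(\omega)$,
$$\pi^{-1}B\in\mathcal F\iff\pi^{-1}(-B)\in\mathcal F'.$$
Since $\pi[X]$ is balanced, the Borel supersets of $\pi[X]$ and those of $-\pi[X]$ generate a countably complete proper filter $\mathcal E$, invariant under $B\mapsto-B$. Let $\mathcal F$ be generated by the Borel supersets of $X$ and the sets $\pi^{-1}E$ for $E\in\mathcal E$. If $\pi^{-1}B\in\mathcal F$, then $B\cup E^c\supseteq\pi[X]$ for some $E\in\mathcal E$, so $B\in\mathcal E$. Thus $\mathcal F$ is proper and $(\mathcal F,\mathcal F)$ is matched.

Next, suppose $(\mathcal F,\mathcal F')$ is matched and $\mathcal F\subseteq\mathcal G\in\mathbb P$. Let $\mathcal G'$ be generated by $\mathcal F'$ and the sets $\pi^{-1}(-E)$ with $\pi^{-1}E\in\mathcal G$. If $\pi^{-1}(-B)\in\mathcal G'$, then $\pi^{-1}(-(B\cup E^c))\in\mathcal F'$ for some such $E$. So $\pi^{-1}(B\cup E^c)\in\mathcal F$, and $\pi^{-1}B\in\mathcal G$. Thus $\mathcal G'$ is proper and $(\mathcal G,\mathcal G')$ is matched.

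Both constructions can be carried out in $K$. Hence the termwise matched pairs form a nonempty closed subset of $G_K^2$, and its two projections to $G_K$ are open maps. Preimages of meager sets under continuous open maps are meager. In particular, $z(g)$ and $z(g')$ are both defined on a dense $G_\delta$ set of matched pairs $(g,g')$. Applying the matching to the sets $\{a\mid m\in a\}$ and their complements, we get $\pi z(g')=\omega\setminus\pi z(g)$ there. Every nonempty Polish space is a continuous open image of $\omega^\omega$, so (a) follows.

**Case 2.** Otherwise, choose for each suitable $K$ a set $Y_K\in\mathcal Y$ and a nonempty finite sequence $\sigma_K$ such that
$$(z(g),w)\in Y_K\quad\text{for comeager many }(g,w)\in[\sigma_K]\times\Omega.$$
Let $\mathcal F_K\in K$ be the last term of $\sigma_K$. We shall prove (b) with the help of two lemmas.

**Lemma 4.** *Let $T$ be a stationary set of suitable models on which $\mathcal F_K$ has a constant value $\mathcal F$. Let $k\in\omega$, and let $O\subseteq\Omega$ be basic open. Let $\mathcal A$ be the family of closed $A\subseteq Z$ such that, for some basic $O'\subseteq O$, the set*
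$$T(A,O')=\{K\in T\mid A\in K\text{ and }A\times O'\subseteq Y_K(k)\}$$
*is stationary. Then the union of some countable subfamily of $\mathcal A$ belongs to $\mathcal F$.*

*Proof.* If not, $\mathcal F$ and the complements of the members of $\mathcal A$ generate a filter $\mathcal F'\in\mathbb P$. Consider any $K\in T$ with $\mathcal F'\in K$. Apply the Baire category theorem in $[\sigma_K{}^\frown\mathcal F']\times O$. It gives a closed $F\subseteq Y_K(k)$, an extension $\sigma$ of $\sigma_K{}^\frown\mathcal F'$, and a basic $O'\subseteq O$ such that $(z(g),w)\in F$ for all $g\in[\sigma]\cap\operatorname{dom}z$ and all $w\in O'$.

Let $\mathcal G$ be the last term of $\sigma$. By countable completeness, $\mathcal G$ contains a smallest closed set $A$, and $A\in K$. Any basic open set meeting $A$ is $\mathcal G$-positive, so it includes a $\mathcal G$-positive closed set from $K$. It therefore contains $z(g)$ for some $g\in[\sigma]$. So these points $z(g)$ are dense in $A$, and $A\times O'\subseteq F\subseteq Y_K(k)$. Also $A$ is $\mathcal F'$-positive, because $\mathcal F'\subseteq\mathcal G$.

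By pressing down, stationarily many $K$ produce the same $A$ and $O'$. Then $A\in\mathcal A$, so the complement of $A$ is in $\mathcal F'$, a contradiction. ∎

We now define a forcing $\mathbb S$. It uses Todorcevic's method of models as side conditions [13], with decorations as in Neeman [10] to make the generic chain continuous. Fix a regular $\nu>2^{|H|}$. A *model* will be a countable $N\prec H_\nu$ with $H\in N$ and $N\cap H$ suitable. We write $Y_N$ and $\mathcal F_N$ for $Y_{N\cap H}$ and $\mathcal F_{N\cap H}$. A condition is a quadruple $(\mathcal N,d,O,\Pi)$ as follows.

1. $\mathcal N$ is a finite $\in$-chain of models.
2. $d$ assigns to each $N\in\mathcal N$ a finite subset of $H_\nu$, and $d(N)\in N'$ whenever $N\in N'\in\mathcal N$.
3. $O$ is a basic open subset of $\Omega$.
4. $\Pi$ is a finite set of *promises* $(M,x,\mathcal G,k,e)$, where $M\in\mathcal N$, $\mathcal G\in\mathbb P\cap M$, $x\in d(M)\cap X\cap\bigcap(\mathcal G\cap M)$, $k\in\omega$, and $e\subseteq\mathcal N\cap M$.
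5. For each such promise and each $N\in(\mathcal N\cap M)\setminus e$ with $\mathcal F_N=\mathcal G$, there is a closed $A\in N$ with $x\in A$ and $A\times O\subseteq Y_N(k)$.

A condition is extended by enlarging $\mathcal N$, $\Pi$, and the sets $d(N)$, and by shrinking $O$.

**Lemma 5.** *$\mathbb S$ is proper.*

*Proof.* Let $M^*$ be a countable elementary submodel of a sufficiently large structure, containing all the objects above, and put $M=M^*\cap H_\nu$. Given a condition in $M^*$, extend it by putting $M$ on top, with $d(M)=\emptyset$. We show that this extension is $M^*$-generic. So let $D\in M^*$ be dense open, and let $s\in D$ be a further extension.

Let $s\restriction M$ consist of the open set $O_s$ of $s$ and those models of $s$ that belong to $M$, with their decorations and promises. By (2) and (4), $s\restriction M\in M$. Let the remaining models of $s$ be $M=M_0\in M_1\in\dots\in M_m$.

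Call $\bar s\in D$ a *copy* if its last $m+1$ models $N_0\in\dots\in N_m$ satisfy $\bar s\restriction N_0=s\restriction M$. Let $\mathcal T_{m+1}$ be the set of sequences $(N_0\cap H,\dots,N_m\cap H)$ arising from copies. For $i\le m$, let $\mathcal T_i$ consist of the sequences $\tau$ of $i$ suitable models for which $\{K\mid\tau^\frown K\in\mathcal T_{i+1}\}$ is stationary. All the $\mathcal T_i$ belong to $M^*\cap H_\nu=M$.

A subset of $[H]^\omega$ that belongs to $M_i$ and has $M_i\cap H$ as an element is stationary. Since $s$ is itself a copy, downward induction gives $(M_0\cap H,\dots,M_{i-1}\cap H)\in\mathcal T_i$ for each $i$. In particular, the empty sequence is in $\mathcal T_0$.

We choose $K_0,\dots,K_m\in M$ in turn, while shrinking an open set $O$ that is initially $O_s$. Suppose $\tau=(K_0,\dots,K_{i-1})\in\mathcal T_i$. Take in $M$ a stationary set
$$T\subseteq\{K\mid\tau^\frown K\in\mathcal T_{i+1}\}$$
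on which $\mathcal F_K$ has a constant value $\mathcal F\in M$. Treat one at a time the promises of $s$ of the form $(M_j,x,\mathcal F,k,e)$. For such a promise, the countable family given by Lemma 4 for $T$, $k$, and $O$ can be taken in $M$. Its union lies in $\mathcal F\cap M_j$, and so contains $x$. Hence there are $A\in M$ and a basic $O'\subseteq O$ such that $x\in A$ and $T(A,O')$ is stationary. Replace $T$ by $T(A,O')$, which is again in $M$, and replace $O$ by $O'$. When these promises are exhausted, choose $K_i\in T\cap M$.

By elementarity, $(K_0,\dots,K_m)$ arises from a copy $\bar s\in M^*$, and then $\bar s\in M$. Combine the models, decorations, and promises of $s$ and $\bar s$, and use the final open set $O$. Requirements (1)–(4) are clear. The promises of $\bar s$ concern only models of $\bar s$. The other promises are attached to the $M_j$, and they hold for the new models by the choice of the $K_i$. So $s$ is compatible with $\bar s\in D\cap M^*$. ∎

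To finish the proof of the theorem, take a generic filter on $\mathbb S$. Its open sets determine a point $w$ lying in all of them. Its models form an $\in$-chain $(N_\delta)_{\delta<\omega_1}$.

This chain is continuous. Indeed, let $\delta$ be a limit and $y\in N_\delta$. Any condition containing $N_\delta$ and an earlier model can be extended by adding $y$ to the decoration of its last model below $N_\delta$. By genericity, $y\in N_{\gamma+1}$ for some $\gamma<\delta$.

Put $K_\delta=N_\delta\cap H$, $\lambda_\delta=\mathcal F_{N_\delta}$, and $Y_\delta=Y_{N_\delta}$. Given $\mathcal G\in\mathbb P$, any condition can be extended by an arbitrarily high model $M$ carrying a promise $(M,x,\mathcal G,0,e)$, because $X\cap\bigcap(\mathcal G\cap M)\ne\emptyset$. Once such a promise is present, one with the same $M,x,\mathcal G$ and any other $k$ can be added, by letting $e$ be the set of all current models below $M$.

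So for each label $\mathcal G$ and each $\alpha$, there are $\beta\ge\alpha$ and $x$ such that the generic filter contains promises $(N_\beta,x,\mathcal G,k,e_k)$ for all $k$. Let $x_{\mathcal G,\alpha}=x$. Then (5) gives $(*)$. ∎

## 4. Local Liftings

In this section and the next, $I$ is a $\Pi^0_4$ ideal and $\Phi:\mathcal P(\omega)\to\mathcal P(\omega)/I$ is a homomorphism. Let $J$ be the ideal of those $a\subseteq\omega$ such that $\Phi$ has a continuous lifting on $\mathcal P(a)$.

A *grid* is a partition of $\omega$ into finite intervals, called *pieces*, grouped into consecutive *levels* of $1,2,3,\dots$ pieces. A set $b$ is *large* for the grid if the number of pieces of the $n$th level included in $b$ tends to infinity. Every large set splits into two large sets.

**Theorem 2.** *Assume PFA. For every grid, $J$ contains a large set. In particular, $J$ is groupwise dense and therefore non-meager.*

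The plan, as in [11], is to add a set $c$ for which no value $\Phi(c)$ is possible unless the theorem holds.

*Proof.* Fix a grid. A *cube* is a set $\{c\subseteq\omega\mid c\setminus b=e\}$, where $b$ is large and $e\cap b=\emptyset$. We call $b$ its *free set*. The *$\ell$-cells* of a cube are its nonempty subsets obtained by fixing $c\cap\ell$. They are again cubes.

Let $\mathbb Q$ consist of the Borel sets that are non-meager in some cube, ordered by inclusion. Each condition is comeager in some cube. This is the forcing with positive Borel sets for a $\sigma$-ideal, so the following facts from [15, §§2.1–2.3] apply. It adds a real $c$, and a ground-model Borel set is in the generic filter exactly when it contains $c$. If the forcing is proper, then every Borel set in the extension is the section at $c$ of a ground-model Borel set.

**Lemma 6.** *$\mathbb Q$ is proper.*

*Proof.* Call $(C,G)$ a *pair* if $C$ is a cube and $G$ is a dense $G_\delta$ subset of $C$, closed under finite changes within $C$. Every comeager subset of $C$ includes such a $G$. If $(C,G)$ is a pair and $G$ is non-meager in a cube $C'\subseteq C$, then $G$ is comeager in $C'$, by its closure under finite changes.

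Let $N$ be a countable elementary submodel of a large structure, containing the grid, and let $B\in\mathbb Q\cap N$. List the dense open subsets of $\mathbb Q$ in $N$ as $D_n$, each infinitely often. It suffices to find a cube in which
$$B^*=B\cap\bigcap_n\bigcup(D_n\cap N)$$
is comeager, since $B^*$ is then an $N$-generic condition.

We construct decreasing pairs $(C_n,G_n)\in N$, with free sets $b_n$, and increasing endpoints $\ell_n$ of levels. We arrange that $b_{n+1}\cap\ell_n=b_n\cap\ell_n$ and that $b_n$ includes at least $n$ pieces of every level beyond $\ell_n$. Write each $G_n$ as an intersection of open sets $U_{n,m}$. Begin with $G_0\subseteq B$ and $\ell_0=0$.

At step $n$, work in $N$. Start with $(C,G)=(C_n,G_n)$ and treat the $\ell_n$-cells in turn. For the current cell, choose a member of $D_n$ included in its intersection with $G$, and a cube $C^-$ in which this member is comeager. Replace $C$ by the set of its points that agree beyond $\ell_n$ with a point of $C^-$. This is a cube, $C^-$ is one of its $\ell_n$-cells, and $G$ is comeager in it. Shrink $G$ to obtain a pair such that $G\cap C^-$ lies in the chosen member of $D_n$. After all the cells have been treated, we have a pair $(C_n',G_n')$ such that $G_n'$ meets each $\ell_n$-cell of $C_n'$ in a member of $D_n\cap N$.

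This may have used up too many pieces on finitely many levels, so we restore them. Choose an endpoint $\ell>\ell_n$ beyond which the free set of $C'_n$ includes at least $n+1$ pieces of every level. Let $C_{n+1}$ consist of the points of $C_n$ that agree beyond $\ell$ with a point of $C_n'$. Then $C_n'$ is open in $C_{n+1}$, so $G_n$ is comeager in $C_{n+1}$. Choose $G_{n+1}\subseteq G_n$ forming a pair with $C_{n+1}$, such that $G_{n+1}\cap C'_n\subseteq G'_n$. Finally, take $\ell_{n+1}\ge\ell$ so large that each $\ell_n$-cell of $C_{n+1}$ includes an $\ell_{n+1}$-cell lying in
$$C_n'\cap\bigcap_{j,m\le n}U_{j,m}.$$

The set $\bigcap_nb_n$ includes at least $n$ pieces of each level between $\ell_n$ and $\ell_{n+1}$. So $C_\infty=\bigcap_nC_n$ is a cube, and it meets every $\ell_n$-cell of $C_n$. By the choice of the $\ell_n$, each $U_{j,m}$ is dense in $C_\infty$, so each $G_j$ is comeager in $C_\infty$. For the same reason, for each $D$ in our list, $\bigcup\{C'_n\mid D_n=D\}$ meets $C_\infty$ in a dense open set. Hence $B^*$ is comeager in $C_\infty$. ∎

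Fix an arbitrary lifting $\Phi_*$ of $\Phi$ that commutes with complementation. In the $\mathbb Q$-extension $V[c]$, put
$$\mathcal D=\{d\in\mathcal P(\omega)\cap V\mid c\cap d\in V\},\qquad X=\{(\Phi_*(d),\Phi_*(c\cap d))\mid d\in\mathcal D\}.$$
Let $Z=\mathcal P(\omega)^2$, let $\pi$ be the first projection, and let $\Omega$ be a single point, which we suppress. For $(A',y')\in X$, the set
$$\{(A,y)\mid(y\triangle y')\cap A\cap A'\notin I\}$$
is a countable union of $F_{\sigma\delta}$ sets, obtained from a fixed presentation of $I$. Let $\mathcal Y$ consist of all these $F_{\sigma\delta}$ sets.

We check that $\pi[X]$ is forced to be balanced. Otherwise some condition $B$ forces that the section $E_c$ of a ground-model Borel set includes $\pi[X]$ and misses $-\pi[X]$. Let $B$ be comeager in a cube $C$ with free set $b$. Choose $d$ with both $b\cap d$ and $b\setminus d$ large, and put
$$B_1=\{c\in B\mid\Phi_*(d)\in E_c\}.$$
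If $B_1$ is non-meager in $C$, then it is non-meager in a subcube with free set $b\cap d$. Its intersection with that subcube forces $\omega\setminus d\in\mathcal D$, so it forces $\Phi_*(d)\in E_c\cap-\pi[X]$. If $B_1$ is meager in $C$, then $B\setminus B_1$ is non-meager in a subcube with free set $b\setminus d$. Their intersection forces $\Phi_*(d)\in\pi[X]\setminus E_c$. Both cases are contradictory.

So Theorem 1 applies in $V[c]$. Suppose some condition forces (b). Apply Lemma 3 to the resulting proper two-step iteration, with $\Gamma$ the set of quadruples $(d,e,\Phi_*(d),\Phi_*(e))$. We obtain, *in $V$*, a set $c$ and an obstruction whose points, and the parameters $(A',y')$ of whose sets $Y_\delta$, all have the form $(\Phi_*(d),\Phi_*(c\cap d))$. The Borel set
$$\{(A,y)\mid y=_I\Phi_*(c)\cap A\}$$
contains all such pairs. Any two of its members $(A,y)$ and $(A',y')$ satisfy $(y\triangle y')\cap A\cap A'\in I$, so it misses every $Y_\delta$. This contradicts Lemma 2.

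Thus (a) holds in $V[c]$. Write $z_j(g)=(A_j,y_j)$ and put $y(g)=(y_0\cap A_0)\cup(y_1\cap A_1)$. Since $A_0$ and $A_1$ are complementary, every $d\in\mathcal D$ satisfies
$$(\forall^*g)\quad y(g)\cap\Phi_*(d)=_I\Phi_*(c\cap d).$$

Back in $V$, fix a Borel function $y(c,g)$ and a condition $B$ forcing that $y(c,\cdot)$ has this property. Let $B$ be comeager in the cube $\{c\mid c\setminus b=e\}$, and split $b$ into large sets $a$ and $b'$. For comeager many $u\subseteq a$, the set $B$ is comeager in the cube $C_u=\{e\cup u\cup v\mid v\subseteq b'\}$. For such $u$, the Borel set of $c\in B\cap C_u$ for which
$$(\forall^*g)\quad y(c,g)\cap\Phi_*(a)=_I\Phi_*(u)$$
fails is meager in $C_u$. Otherwise it would be a condition below $B$ forcing both this failure and $c\cap a=u$. Hence
$$(\forall^*u\subseteq a)(\forall^*(v,g))\quad y(e\cup u\cup v,g)\cap\Phi_*(a)\in\Phi(u).$$
Lemma 1, with $a$ in place of $\omega$ and $\mathcal P(a)$ as the non-meager ideal, shows that $a\in J$. The last assertion of the theorem follows by (A). ∎

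## 5. Global Liftings

We now combine the local liftings. This is where we need pieces from almost every level, which is more than groupwise density provides.

**Theorem 3.** *Assume PFA. If $I$ is a $\Pi^0_4$ ideal and $\Phi:\mathcal P(\omega)\to\mathcal P(\omega)/I$ is a homomorphism, then a single continuous function lifts $\Phi$ on the non-meager ideal $J$.*

*Proof.* For $a\in J$, choose a continuous $\theta_a:\mathcal P(\omega)\to\mathcal P(\omega)$ with $\theta_a(u)\in\Phi(u\cap a)$ for all $u$. Let $Z$ be the Polish space of pairs $(a,\theta)$, where $a\subseteq\omega$ and $\theta$ is a continuous self-map of $\mathcal P(\omega)$, with the uniform topology on the second coordinate. Let $\pi(a,\theta)=a$ and $X=\{(a,\theta_a)\mid a\in J\}$. By Theorem 2 and Section 2, $\pi[X]=J$ is balanced.

For $x=(a,\theta)\in Z$, $p\in J$, and $u\subseteq\omega$, let $R(x,p,u)$ be the assertion
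$$(\forall^*v)\quad\theta(v)\mathbin\triangle\theta(v\mathbin\triangle(u\cap p))=_I\theta_p(u\cap a).$$
The right side represents $\Phi(u\cap p\cap a)$, so the truth of $R(x,p,u)$ depends only on $x$ and $u\cap p$. It is always true when $x\in X$. For fixed $x$ and $p$, the sets $u$ satisfying it form a subgroup of $\mathcal P(\omega)$, because translation preserves comeagerness. So if it holds for comeager many $u$, it holds for all $u$.

For fixed $p$, the relation is $\Pi^0_4$. Write
$$\{(x,u)\mid\neg R(x,p,u)\}=\bigcup_i\bigcap_k\bigcup_nF^p_{i,k,n},$$
where the sets $F^p_{i,k,n}$ are closed and increase with $n$.

Let $\Omega$ be the space of infinite sequences of nonempty finite binary strings. Laid end to end, the strings of $w\in\Omega$ determine a grid, with one string written on each piece. Let $P(w)$ consist of the sets $u$ whose characteristic function, on each level, agrees with the string on one of the pieces and vanishes on the others. It is compact, being parametrized by the choices of one piece per level. This parametrization is jointly continuous in $w$ and the choices.

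We observe that

$(\dagger)$ if $O\subseteq\mathcal P(\omega)$ is dense open, then $P(w)\subseteq O$ for comeager many $w$.

This is the construction from [1]. Suppose finitely many levels are given, and choose the strings of the next level one at a time. A member of $P(w)$ that uses the current piece has only finitely many possible restrictions to the earlier pieces. Extend the current string once for each of these restrictions, so as to guarantee membership in $O$. When the level is complete, every $w$ extending our choices has $P(w)\subseteq O$.

For a finite binary string $t$, let $t*u$ be the result of overwriting the beginning of $u$ with $t$. Let $\mathcal Y$ consist of the $F_{\sigma\delta}$ sets
$$Y_{p,i,t}=\{(x,w)\mid(\forall k)(\exists n)(\forall u\in P(w))\ (x,t*u)\in F^p_{i,k,n}\}.$$

Suppose (b) of Theorem 1 holds. By Lemma 3, there is an obstruction in $V$. Let $w$ be its point of $\Omega$. By Theorem 2, $J$ contains a set that is large for the grid of $w$, and so it contains some $u_0\in P(w)$. The set
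$$\mathcal A=\{x\in Z\mid(\forall m\in\omega)(\forall^*u)\ R(x,u_0\cup m,u)\}$$
is Borel and includes $X$. If $x\in\mathcal A$, then $R(x,u_0\cup m,u)$ holds for all $m$ and all $u$. Given $p$ and $t$, take $m$ to be the length of $t$ and $u=(t*u_0)\cap p$. This yields $R(x,p,t*u_0)$. So $(x,w)$ lies in none of the $Y_{p,i,t}$, contrary to Lemma 2.

Hence (a) holds, with functions $z_0$ and $z_1$. We claim that, for $p\in J$ and $j<2$,
$$(\forall^*g)(\forall u)\quad R(z_j(g),p,u).$$
If not, the set of $(g,u)$ where $R$ fails is non-meager. Then there are $i$, a nonempty open $U\subseteq\omega^\omega$, and a string $t$ such that, for comeager many $g\in U$,
$$(\forall^*u)\quad(z_j(g),t*u)\in\bigcap_k\bigcup_nF^p_{i,k,n}.$$
Fix such a $g$. Let $O_{k,n}$ be the interior of the closed set $\{u\mid(z_j(g),t*u)\in F^p_{i,k,n}\}$. For each $k$, the increasing union $\bigcup_nO_{k,n}$ is dense. By $(\dagger)$ and compactness, comeager many $w$ satisfy $(\forall k)(\exists n)\ P(w)\subseteq O_{k,n}$. So the section of $Y_{p,i,t}$ at $z_j(g)$ is comeager. This contradicts (a) and proves the claim.

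Write $z_j(g)=(a^g_j,\theta^g_j)$, and define
$$f(u,g,v)=\theta^g_0(v)\mathbin\triangle\theta^g_0(v\triangle u)\mathbin\triangle\theta^g_1(v)\mathbin\triangle\theta^g_1(v\triangle u).$$
For $u\in J$, the claim with $p=u$ shows that, for comeager many $(g,v)$,
$$f(u,g,v)\in\Phi(u\cap a^g_0)\mathbin\triangle\Phi(u\cap a^g_1)=\Phi(u).$$
Lemma 1 completes the proof. ∎

The passage to isomorphisms is the usual one (compare [2]), and we include it for completeness.

**Corollary.** *Assume PFA. If $I$ is a $\Pi^0_4$ ideal and $I'$ is an analytic ideal, then every isomorphism between $\mathcal P(\omega)/I'$ and $\mathcal P(\omega)/I$, in either direction, has a continuous lifting.*

*Proof.* First view an isomorphism onto $\mathcal P(\omega)/I$ as a surjective homomorphism $\Phi$ with kernel $I'$. Let $\Theta$ be continuous and lift $\Phi$ on $J$. The Borel set of pairs $(u,a)$ with
$$\Theta(u)\cap\Theta(a)=_I\Theta(u\cap a)$$
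includes $J\times J$, so it is comeager. Fix any $u$ at which its section is comeager, and choose $d$ with $\Phi(d)=[\Theta(u)]_I\mathbin\triangle\Phi(u)$.

For $a\in J$ in that section, $[\Theta(u)]_I\cap\Phi(a)=\Phi(u\cap a)$, so $d\cap a\in I'$. The analytic subgroup $\{a\mid d\cap a\in I'\}$ is therefore comeager, so it contains $\omega$. Thus $d\in I'$, that is, $\Theta(u)\in\Phi(u)$. So $\Theta$ lifts $\Phi$ on a comeager set, and Lemma 1 gives a continuous lifting on all of $\mathcal P(\omega)$.

Now $I'$ is the preimage of $I$ under this lifting, so $I'$ is also $\Pi^0_4$. Hence the same argument applies to the inverse isomorphism. ∎

## 6. Other Ideals

Theorem 3 applies to every $F_{\sigma\delta}$ ideal, whether or not it has the approximations required in [3, 4]. It also applies to ideals that are not $F_{\sigma\delta}$, as a familiar construction shows (compare [9]).

For $B\subseteq2^\omega$, let $I_B$ be the ideal on $2^{<\omega}$ generated by the finite sets and the branches determined by members of $B$. A set $A$ is in $I_B$ exactly when

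- $A$ is covered by finitely many chains, and
- for every node above which $A$ is an infinite chain, the limit of that chain is in $B$.

The first condition is $F_\sigma$. In the second, the limit is a continuous function of $A$ on a $G_\delta$ set. So $I_B$ is $\Pi^0_4$ when $B$ is. On the other hand, $B$ is a continuous preimage of $I_B$, so $I_B$ is not $F_{\sigma\delta}$ unless $B$ is. Both parts of Farah's question therefore have affirmative answers.

The bound on the complexity of $I$ was used in Lemma 4, where an $F_\sigma$ set chosen outside a countable model had to be approximated from within by closed sets belonging to the model. We do not know whether Theorem 3 holds for all Borel ideals, or whether OCA and MA suffice for it.
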